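\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\iB}{\mathrm B}
\newcommand{\aP}{\mathrm P}
\newcommand{\bSc}{\mathbf{Sc}}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\ESY}{\textnormal{\textsc{EqualitySY}}}
\newcommand{\poly}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\CEP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\Sigmap}{\Sigma^{\mathrm p}}

\title[Short proofs for the Stanley--Yan equality cases]
{Short proofs for the equality cases \\ of the Stanley--Yan matroid inequality}
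\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Stanley--Yan inequality} is a log-concave inequality for the numbers of
bases of a matroid under $k$ side constraints. Chan and Pak described its equality
cases for $k=0$. For $k\ge 1$, they proved that recognizing the equality cases is not
in the polynomial hierarchy unless the hierarchy collapses.

We give short proofs of both theorems. For $k\ge 1$, we reduce directly from counting
Hamiltonian cycles. This removes the continued fractions, the planar networks and the
appeal to hardness of counting bases, and shows that the problem is $\CEP$-complete.
For $k=0$, we replace the combinatorial atlas by two lemmas about one multilinear form.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
In 1981, Stanley \cite{Sta81} found a log-concave inequality for the bases of a
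regular matroid and asked when it is tight. The answer, due to Chan and Pak
\cite{CP24c}, consists of two theorems. Without side constraints, equality is
governed by a local condition on parallel classes. With even one side constraint,
no comparable description exists, under a standard complexity assumption.

The original proofs are long and use unrelated tools. In this paper we prove both
theorems in full, each in about two pages. We use no lemma from \cite{CP24c}, and
nothing about matroids beyond textbook facts. The outside results that we need are
classical, and are stated in~\S\ref{ss:tools}.

\subsection{Stanley's problem}
Let $M$ be a matroid of rank $r$ on a ground set $X$, and let $R,S_1,\ldots,S_k$ be
disjoint subsets of~$X$. Write $\iB_{\bSc}(M,R,a)$ for the number of bases with $a$
elements in $R$ and $c_i$ elements in $S_i$ for each~$i$, and put
\[
\aP_{\bSc}(M,R,a) \, := \, \iB_{\bSc}(M,R,a)\,
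\binom{r}{a,\,c_1,\ldots,c_k,\,r-a-c_1-\ldots-c_k}^{-1}.
\]
The subscript is dropped when $k=0$.

\begin{thm}[Stanley--Yan inequality \cite{Sta81,Yan23}]\label{t:SY}
\begin{equation}\label{eq:SY}\tag{SY}
\aP_{\bSc}(M,R,a)^2 \ \ge \ \aP_{\bSc}(M,R,a+1)\,\aP_{\bSc}(M,R,a-1).
\end{equation}
\end{thm}

Stanley's problem is to determine the equality cases. We do not assume
Theorem~\ref{t:SY} below.

\subsection{Negative results}
For fixed $k$, let $\ESY_k$ be the problem of deciding whether \eqref{eq:SY} is an
equality. The input is a binary matroid $M$, given by a matrix over $\ff_2$, together
with $R,S_1,\ldots,S_k$ and $a,c_1,\ldots,c_k$.

\begin{thm}[{Chan--Pak \cite[Thm~1.2]{CP24c}}]\label{t:neg}
Let $k\ge 1$. If $\ESY_k\in\PH$, then $\PH=\Sigmap_m$ for some~$m$. The same holds for
the restriction of the problem to $a=1$ and $c_1=r-2$.
\end{thm}

Our reduction is deterministic and produces a single instance. It therefore gives a
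sharper statement, which appears to be new.

\begin{thm}\label{t:complete}
For every $k\ge 1$, the problem $\ESY_k$ is $\CEP$-complete under polynomial time
many-one reductions, even for $a=1$ and $c_1=r-2$.
\end{thm}

\subsection{Positive results}
For $k=0$, equality can be read off from the contractions of rank two.

\begin{thm}[{Chan--Pak \cite[Thm~1.3]{CP24c}}]\label{t:pos}
Let $M$ be a matroid of rank $r\ge 2$ on $X$, let $R\subseteq X$ and $1\le a\le r-1$,
and assume $\aP(M,R,a)>0$. Then
\begin{equation}\label{eq:equal}
\aP(M,R,a)^2 \ = \ \aP(M,R,a+1)\,\aP(M,R,a-1)
\end{equation}
if and only if there is $s>0$ such that
\begin{equation}\label{eq:balanced}
|C\cap R| \ = \ s\,|C\setminus R|
\end{equation}
for every independent set $A$ with $|A|=r-2$ and $|A\cap R|=a-1$, and every parallel
class $C$ of~$M/A$.
\end{thm}

\subsection{Counting Hamiltonian cycles}\label{ss:intro-ham}
The negative results come from two lemmas. A \emph{marked matroid} $(N,x)$ is a binary
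matroid $N$ with an element $x$ that is not a coloop. Its \emph{odds} are
\[
\sigma(N,x) \, := \,
\frac{\#\{\text{bases of $N$ containing $x$}\}}{\#\{\text{bases of $N$ avoiding $x$}\}}\,.
\]
The first lemma says that one instance of $\ESY_1$ can test any linear relation among
odds, even if the coefficients are exponentially large.

\begin{lemma}[linear relations lemma]\label{l:linear}
Given marked matroids $(N_1,x_1),\ldots,(N_m,x_m)$ and integers $b_1,\ldots,b_m$
written in binary, one can construct in polynomial time an instance of $\ESY_1$ with
$a=1$ and $c_1=r-2$, in which equality holds if and only if
\[
b_1\,\sigma(N_1,x_1) \, + \, \ldots \, + \, b_m\,\sigma(N_m,x_m) \ = \ 0.
\]
\end{lemma}

The second lemma writes the number $\ham(G)$ of Hamiltonian cycles of a graph $G$ as a
linear combination of odds. Here $\tau(G)$ is the number of spanning trees.

\begin{lemma}[Hamiltonian cycles lemma]\label{l:ham}
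Given a connected simple graph $G$ on $n\ge 3$ vertices, one can construct in
polynomial time marked matroids $(N_0,x),\ldots,(N_n,x)$ such that
\[
2^{n-1}\,n!\,\ham(G) \ = \ n^{n-1}\,\tau(G)\,\sum_{t=0}^n\,(-1)^{t+1}\binom nt\,\sigma(N_t,x).
\]
\end{lemma}

\subsection{Paper structure}
Section~\ref{s:hist} compares our arguments with earlier ones, and Section~\ref{s:def}
fixes conventions. Lemmas~\ref{l:linear} and~\ref{l:ham} are proved in
Sections~\ref{s:red} and~\ref{s:ham}, and are combined in Section~\ref{s:neg}.
Sections~\ref{s:hyp} and~\ref{s:pos} prove Theorem~\ref{t:pos} and can be read on
their own. Section~\ref{s:fin} contains final remarks.

\section{Background}\label{s:hist}

\subsection{Negative results}
The proof of Theorem~\ref{t:neg} in \cite[\S\S4--8]{CP24c} follows a strategy from
\cite{CP24b}. One guesses the value of a basis ratio (the reciprocal of our odds), and
checks the guess by comparing the matroid with a small planar network that has exactly
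this ratio. The main work is to build the network. This is done with continued
fractions, Larcher's bound on sums of partial quotients \cite{Lar86}, and a second
nondeterministic guess. Chan, Kontorovich and Pak \cite{CKP25} later found networks of
optimal size, using a theorem of Bourgain on signed sums of fractions. Kenyon's
tilings of rectangles by few squares \cite{Ken96} are closely related.

We never realize a prescribed ratio. Since only an equation has to be tested, negative
terms can be moved to the other side, and so ordinary partial fractions suffice.

Several ingredients are borrowed. The two-element summand that makes the defect of
\eqref{eq:SY} a square comes from \cite[Lemmas~4.2 and~4.3]{CP24c}, which treat the
case of Lemma~\ref{l:sums} with one term on each side. The padding by empty sets and
the final use of Toda's theorem are as in \cite[\S8]{CP24c}. Taking parallel copies is
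a standard device \cite{JVW90}, and it is used to rescale ratios in \cite{CKP25}.

\subsection{Counting complexity}
The source of hardness in \cite{CP24c} is the $\SP$-completeness of counting bases of
binary matroids. This theorem is attributed to Vertigan, and a proof was given by
Knapp and Noble \cite{KN23}. Lemma~\ref{l:ham} takes its place, and also reproves it
(see \S\ref{ss:fin-bases}). The lemma applies polynomial interpolation in the manner of
Valiant \cite{Val79} to \emph{even cycle matroids}, whose bases are well understood,
see e.g.\ \cite[\S2.1]{GPW11}. Jerrum \cite{Jer06} encoded Hamiltonian cycles in a
different way, by paving matroids.

\subsection{Hyperbolicity}
The proof of Theorem~\ref{t:pos} in \cite[\S\S9--10]{CP24c} constructs a
\emph{combinatorial atlas}, verifies its axioms, and applies two local--global
principles from \cite{CP24a}. We keep the plan of that proof, which is to contract
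elements until the rank is two. Our contribution here is to carry out the plan without
the atlas.

Lemma~\ref{l:hyp} is known from the theory of completely log-concave and Lorentzian
polynomials \cite{AOV18,BH20}. We include a proof by the Bochner method of Shenfeld and
van Handel \cite{SvH19}; compare also \cite{ALOV19}. Allowing arbitrary weights in this
lemma removes the support analysis and the case distinctions of
\cite[\S\S10.2--10.4]{CP24c}. Lemma~\ref{l:plateau} corresponds to
\cite[Lemma~10.7]{CP24c}. The idea behind it, that a tight sum of local inequalities
is tight term by term, appears in \cite{CP24a,MNY21,SvH23} among other places.

\section{Notations and definitions}\label{s:def}

\subsection{Basic notation}
Let $[n]=\{1,\ldots,n\}$. Standard basis vectors are denoted by $e_x$. For $z\in\rr^X$
and $C\subseteq X$, we write $z(C):=\sum_{x\in C}z(x)$. A symmetric bilinear form is
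identified with its matrix, so that $Q(y,z)=\langle y,Qz\rangle$.

\subsection{Matroids}
We follow \cite{Oxl11}, except that the contraction $M/A$ by an independent set keeps
the ground set~$X$, with the elements of $A$ becoming loops. The \emph{parallel
classes} partition the non-loops, and two non-loops form an independent pair exactly
when they lie in different classes.

The bases of the \emph{dual matroid} are the complements of the bases. The dual of a
binary matroid is binary, and a matrix for it can be found by Gaussian elimination. We
write $U$ for the binary matroid on $\{u,v\}$ with bases $\{u\}$ and $\{v\}$. Thus
$\sigma(U,u)=1$.

\subsection{Complexity}
See \cite{AB09} for the standard classes. The class $\CEP$ consists of the languages
$\{w : F(w)=F'(w)\}$ with $F\in\SP$ and $F'\in\FP$. Allowing $F'\in\SP$ gives the same
class \cite{FFK94}.

\subsection{Standard results}\label{ss:tools}
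We use the following facts.
\begin{enumerate}
\item Toda's theorem \cite{Tod91}: $\PH\subseteq\poly^{\SP}$.
\item Counting Hamiltonian cycles is $\SP$-complete under parsimonious reductions:
for every $F\in\SP$ there is a polynomial time map $w\mapsto G_w$ to simple graphs with
$F(w)=\ham(G_w)$. See \cite{Val79}, or \cite{MIT24} for a stronger result.
\item The matrix-tree theorem: $\tau(G)$ is computable in polynomial time.
\item Chebyshev's bound: the $\ell$-th prime is $O(\ell\log\ell)$. Any polynomial
bound would do.
\item The Perron--Frobenius theorem: if an irreducible nonnegative symmetric matrix
has a strictly positive eigenvector, then the corresponding eigenvalue is simple and
is the largest one.
\end{enumerate}

\section{Reduction from linear relations}\label{s:red}

Throughout this section, we write $\sigma_i:=\sigma(N_i,x_i)$.

\subsection{Unit coefficients}
We first show that for suitable direct sums, \eqref{eq:SY} is the inequality between
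the arithmetic and geometric means of two sums of odds.

\begin{lemma}\label{l:sums}
Lemma~\ref{l:linear} holds when all $b_i=\pm1$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the sums of the $\sigma_i$ with $b_i=1$ and with $b_i=-1$,
respectively. Take
\[
M := U\oplus N_1\oplus\ldots\oplus N_m\,, \quad
R := \{u\}\cup\{x_i : b_i=1\}, \quad
S_1 := X\setminus\{u,v,x_1,\ldots,x_m\},
\]
where $X$ is the ground set of $M$. We may assume that $M$ has rank $r\ge2$, by adding
a term $\sigma(U,u)$ to both sums beforehand. Put $c_1:=r-2$.

Every basis of $M$ contains exactly one of $u,v$. Hence it has $r-2$ elements in $S_1$
if and only if it contains exactly one of $x_1,\ldots,x_m$. Let $K>0$ be the number of
bases of $N_1\oplus\ldots\oplus N_m$ that avoid all $x_i$. For a given $i$, there are
$K\sigma_i$ bases of this direct sum that contain $x_i$ and no other~$x_j$. Each can be
completed by either $u$ or~$v$. So for $a=2,1,0$, the numbers $\iB_{\bSc}(M,R,a)$ are
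\[
K\alpha, \qquad K(\alpha+\beta), \qquad K\beta.
\]
The corresponding multinomial coefficients are $\binom r2$, $2\binom r2$, $\binom r2$.
After cancelling a positive factor, \eqref{eq:SY} at $a=1$ reads
$\big(\frac{\alpha+\beta}{2}\big)^2\ge\alpha\beta$. This is an equality if and only if
$\alpha=\beta$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:linear}}
Odds can be divided by small integers. Given a marked matroid $(N,x)$ of rank $d$, let
$N^{(q)}$ be obtained by repeating $q$ times every column other than~$x$. The number of
bases containing $x$ is multiplied by $q^{d-1}$, and the number avoiding $x$ by~$q^d$.
Therefore
\begin{equation}\label{eq:divide}
\sigma\big(N^{(q)},x\big) \ = \ \sigma(N,x)/q.
\end{equation}

Let $\ell\ge1$ be the least integer with $|b_i|\le 2^\ell$ for all~$i$. Let
$q_1,\ldots,q_\ell$ be the first $\ell$ primes, let $\Pi\ge2^\ell$ be their product,
and put $q_0:=1$. For $j\in[\ell]$, choose $0\le d_{ij}<q_j$ with
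$d_{ij}\,(\Pi/q_j)\equiv b_i \pmod{q_j}$. Then $b_i-\sum_{j=1}^\ell d_{ij}\,\Pi/q_j$ is
divisible by each of the primes, so it equals $d_{i0}\,\Pi$ for an integer $d_{i0}$. We
obtain the partial fraction expansion
\[
\frac{b_i}{\Pi} \ = \ \sum_{j=0}^{\ell}\,\frac{d_{ij}}{q_j}\,,
\]
which also shows that $|d_{i0}|\le\ell+1$. By \eqref{eq:divide},
\[
\frac1\Pi\,\sum_{i=1}^m\, b_i\,\sigma_i \ = \
\sum_{i=1}^m\,\sum_{j=0}^{\ell}\, d_{ij}\,\sigma\big(N_i^{(q_j)},x_i\big).
\]
All $q_j$ and $|d_{ij}|$ are bounded by a polynomial in $\ell$, hence in the input
size. Write each term on the right as $|d_{ij}|$ terms with coefficient $\pm1$, and
apply Lemma~\ref{l:sums}. \qed

\section{Counting Hamiltonian cycles}\label{s:ham}

\subsection{The construction}
Let $G$ be a connected simple graph with vertex set $[n]$, where $n\ge3$. For
$0\le t\le n$, form a multigraph $G_t$ by replacing each edge of $G$ with $n$ parallel
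edges, $t$ red and $n-t$ blue. Let $L_t$ be the binary matroid on $E(G_t)\cup\{x\}$
represented in $\ff_2^n\oplus\ff_2$ by
\[
\text{blue edge } ij \,\mapsto\, (e_i+e_j,\,0), \qquad
\text{red edge } ij \,\mapsto\, (e_i+e_j,\,1), \qquad
x \,\mapsto\, (0,\,1).
\]
Contracting $x$ gives the graphic matroid of~$G_t$. Hence $L_t$ has rank $n$, and the
number of its bases containing $x$ is $\tau(G_t)=n^{n-1}\tau(G)$.

A basis avoiding $x$ must span this graphic matroid. So it is a connected spanning
subgraph of $G_t$ with $n$ edges, and has exactly one cycle. In any such subgraph, the
only possible linear dependence is the sum along the cycle. Thus the subgraph is a
basis if and only if its cycle has an odd number of red edges. Let $\Phi(t)$ be the
number of these bases.

\subsection{Proof of Lemma~\ref{l:ham}}
Group the bases avoiding $x$ by their image in $G$, taken with multiplicities. If the
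cycle has length $\ell=2$, the image is a spanning tree with one doubled edge. Each
such image comes from $n^{n-2}\,t\,(n-t)$ bases. If $\ell\ge3$, the image is a connected
spanning subgraph of $G$ whose only cycle has length~$\ell$. Each such image comes from
\[
n^{n-\ell}\sum_{i\text{ odd}}\binom{\ell}{i}\,t^i\,(n-t)^{\ell-i}
\ = \ n^{n-\ell}\cdot\frac{n^\ell-(n-2t)^\ell}{2}
\]
bases. In both cases the count is a polynomial in $t$ of degree~$\ell$. The images
with $\ell=n$ are precisely the Hamiltonian cycles of~$G$. Therefore $\Phi(t)$ is a
polynomial of degree at most $n$, and its coefficient of $t^n$ is $(-2)^{n-1}\ham(G)$.
Taking the $n$-th finite difference gives
\begin{equation}\label{eq:diff}
\sum_{t=0}^n\,(-1)^{t+1}\binom nt\,\Phi(t) \ = \ 2^{n-1}\,n!\,\ham(G).
\end{equation}
Let $N_t$ be the dual of $L_t$. Duality exchanges the bases containing $x$ with those
avoiding it, so $(N_t,x)$ is a marked matroid and
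$\Phi(t)=n^{n-1}\tau(G)\,\sigma(N_t,x)$. Substituting this in \eqref{eq:diff} proves
the lemma. \qed

\section{Proof of Theorems~\ref{t:neg} and~\ref{t:complete}}\label{s:neg}

Suppose we are given a simple graph $G$ and an integer $h$ in binary. We may assume
that $G$ is connected and has $n\ge3$ vertices, since otherwise $\ham(G)=0$ and $G$ can
be replaced by a path on three vertices. By Lemma~\ref{l:ham}, we have $\ham(G)=h$ if
and only if
\[
\sum_{t=0}^n\,(-1)^{t+1}\binom nt\, n^{n-1}\tau(G)\cdot\sigma(N_t,x)
\ - \ 2^{n-1}\,n!\,h\cdot\sigma(U,u) \ = \ 0.
\]
The coefficients are integers computable in polynomial time. Lemma~\ref{l:linear}
turns this relation into an instance of $\ESY_1$ with $a=1$ and $c_1=r-2$. For $k>1$,
put $S_i:=\varnothing$ and $c_i:=0$ for $2\le i\le k$, which leaves \eqref{eq:SY}
unchanged. We have shown that deciding whether $\ham(G)=h$ reduces many-one to
$\ESY_k$ with $a=1$ and $c_1=r-2$.

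Now suppose that $\ESY_k$, or just this restriction, lies in $\Sigmap_j$. A
nondeterministic machine with a $\Sigmap_j$ oracle can evaluate $\ham(G)$ by guessing
the value and checking it. By (1) and (2) in \S\ref{ss:tools},
\[
\PH \ \subseteq \ \poly^{\SP} \ \subseteq \ \NP^{\Sigmap_j} \ = \ \Sigmap_{j+1}\,.
\]
This proves Theorem~\ref{t:neg}.

For Theorem~\ref{t:complete}, let $F\in\SP$ and $F'\in\FP$. The condition $F(w)=F'(w)$
is equivalent to $\ham(G_w)=F'(w)$, so the same reduction gives $\CEP$-hardness. The
problem lies in $\CEP$ because both sides of \eqref{eq:SY} become $\SP$ functions once
the denominators are cleared. \qed

\section{Hyperbolicity}\label{s:hyp}

\subsection{The setup}
From now on, matroids need not be binary. For a matroid $M$ of rank $r$ on~$X$, define
a symmetric multilinear form on $\rr^X$ by
\[
V_M(w_1,\ldots,w_r) \ := \ \sum\, w_1(x_1)\cdots w_r(x_r),
\]
where the sum is over all ordered bases $(x_1,\ldots,x_r)$. Putting $e_x$ in one
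argument gives $V_{M/x}$ if $x$ is a non-loop, and gives zero if $x$ is a loop. In rank
two,
\begin{equation}\label{eq:rank2}
V_M(y,z) \ = \ \sum_{C\ne C'}\, y(C)\,z(C'),
\end{equation}
summed over ordered pairs of distinct parallel classes.

A symmetric bilinear form $Q$ is \emph{hyperbolic} if it has at most one positive
eigenvalue, counted with multiplicity. Suppose that $Q$ is hyperbolic and $Q(w,w)>0$.
Then $Q$ is negative semidefinite on $w^\perp=\{z: Q(z,w)=0\}$, since otherwise it
would be positive definite on a plane. This has two standard consequences, for all~$z$:
\begin{gather}
Q(z,z) \ \le \ Q(z,w)^2/\,Q(w,w), \label{eq:Hyp}\tag{Hyp}\\
Q(z,z)=Q(z,w)=0 \quad\Longrightarrow\quad Qz=0. \label{eq:Ker}\tag{Ker}
\end{gather}
For the first, evaluate $Q$ on the projection of $z$ to $w^\perp$ along~$w$. For the
second, the Cauchy--Schwarz inequality on $w^\perp$ shows that $z$ is $Q$-orthogonal to
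$w^\perp$, as well as to~$w$.

\subsection{The inequality}
The next lemma is all that we need in place of Theorem~\ref{t:SY}.

\begin{lemma}[cf.\ \cite{AOV18,BH20}]\label{l:hyp}
Let $M$ have rank $r\ge2$, and let $w_3,\ldots,w_r\in\rr^X$ be nonnegative. Then
$Q:=V_M(\,\cdot\,,\,\cdot\,,w_3,\ldots,w_r)$ is hyperbolic.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=2$, equation \eqref{eq:rank2} gives
$Q(z,z)=\big(\sum_C z(C)\big)^2-\sum_C z(C)^2$. This is nonpositive on a hyperplane, so
$Q$ is hyperbolic.

Let $r\ge3$. Loops contribute zero rows and columns, so we delete them. By continuity,
we may assume that all $w_i$ are strictly positive. Then $Q(e_x,e_y)>0$ whenever $x$
and $y$ lie in different parallel classes, so the matrix $Q$ is irreducible. Write
$w:=w_3$, and let $D$ be the positive diagonal matrix with $Dw=Qw$.

The forms $Q_x:=V_{M/x}(\,\cdot\,,\,\cdot\,,w_4,\ldots,w_r)$ are hyperbolic by
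induction, and $Q_x(z,w)=(Qz)(x)$ for all $z$. Applying \eqref{eq:Hyp} to each of them
gives
\[
\langle z,Qz\rangle \ = \ \sum_{x}\,w(x)\,Q_x(z,z)
\ \le \ \sum_{x}\,w(x)\,\frac{(Qz)(x)^2}{(Qw)(x)}
\ = \ \langle Qz,\,D^{-1}Qz\rangle.
\]
For $H:=D^{-1/2}QD^{-1/2}$ and $y:=D^{1/2}z$, this says that
$\langle y,Hy\rangle\le\langle Hy,Hy\rangle$. Hence every eigenvalue of $H$ satisfies
$\lambda\le\lambda^2$, and every positive eigenvalue is at least~$1$. On the other
hand, $H$ fixes the strictly positive vector $D^{1/2}w$. By the Perron--Frobenius
theorem, the eigenvalue $1$ is simple and is the largest. So $H$ has exactly one
positive eigenvalue, and so does the congruent matrix~$Q$.
\end{proof}

\section{Proof of Theorem~\ref{t:pos}}\label{s:pos}

\subsection{Plateaus}
Fix $s>0$. Let $f$ be the indicator vector of $R$, let $g$ be $s$ times the indicator
vector of $X\setminus R$, and put $z:=f-g$. Condition \eqref{eq:balanced} then reads
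$z(C)=0$. For any matroid $M$ of rank $r$ on~$X$, define
\[
p_i(M) \ := \ V_M\big(f^{\,i},g^{\,r-i}\big) \ = \ r!\,s^{r-i}\,\aP(M,R,i),
\]
where an exponent on a vector is the number of times it is repeated. Expanding one
argument gives
\begin{equation}\label{eq:rec}
p_{i+1}(M) \, = \, \sum_x\, f(x)\,p_i(M/x), \qquad
p_i(M) \, = \, \sum_x\, g(x)\,p_i(M/x)
\end{equation}
for $0\le i\le r-1$, where the sums are over non-loops. For $1\le a\le r-1$, the form
$Q:=V_M(\,\cdot\,,\,\cdot\,,f^{\,a-1},g^{\,r-a-1})$ is hyperbolic by
Lemma~\ref{l:hyp}, and
\begin{equation}\label{eq:Q}
Q(f,f)=p_{a+1}(M), \qquad Q(f,g)=p_a(M), \qquad Q(g,g)=p_{a-1}(M).
\end{equation}
It follows that $p_a(M)^2\ge p_{a+1}(M)\,p_{a-1}(M)$: this is \eqref{eq:Hyp} if
$p_{a+1}(M)>0$, and is trivial otherwise. In other words, the sequence $p_i(M)$ is
log-concave for every matroid~$M$.

We say that $M$ has a \emph{plateau at $a$} if $1\le a\le r-1$ and
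$p_{a-1}(M)=p_a(M)=p_{a+1}(M)>0$.

\begin{lemma}\label{l:plateau}
Suppose that $M$ has a plateau at $a$, and let $x$ be a non-loop. Then:
\begin{enumerate}
\item[\textup{(i)}] $p_{a-1}(M/x)=p_a(M/x)>0$;
\item[\textup{(ii)}] if $x\in R$ and $a\ge2$, then $M/x$ has a plateau at $a-1$;
\item[\textup{(iii)}] if $x\notin R$ and $a\le r-2$, then $M/x$ has a plateau at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Q}, we have $Q(f,f)>0$ and $Q(z,z)=Q(z,f)=0$. So \eqref{eq:Ker} gives
\[
p_a(M/x)-p_{a-1}(M/x) \ = \ Q(e_x,z) \ = \ 0.
\]
For positivity, take a basis $B$ with $|B\cap R|=a$, and extend $\{x\}$ to a basis by
$r-1$ elements of~$B$. These elements form a basis of $M/x$, and either $a-1$ or $a$ of
them lie in~$R$.

(ii) By (i) and log-concavity, $p_{a-2}(M/y)\le p_{a-1}(M/y)$ for every non-loop~$y$.
By \eqref{eq:rec},
\[
\sum_y\, f(y)\,\big[\,p_{a-1}(M/y)-p_{a-2}(M/y)\,\big] \ = \ p_a(M)-p_{a-1}(M) \ = \ 0.
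\]
All terms are nonnegative and $f(x)>0$, so the bracket vanishes at $y=x$.

(iii) In the same way, $p_{a+1}(M/y)\le p_a(M/y)$ for every non-loop $y$, and
\[
\sum_y\, g(y)\,\big[\,p_a(M/y)-p_{a+1}(M/y)\,\big] \ = \ p_a(M)-p_{a+1}(M) \ = \ 0.
\]
Since $g(x)>0$, the bracket vanishes at $y=x$.
\end{proof}

\subsection{Putting everything together}
Since $\aP(M,R,a)>0$, equality \eqref{eq:equal} holds if and only if $M$ has a plateau
at $a$ for some $s>0$. Let $\mathcal A$ be the family of independent sets $A$ with
$|A|=r-2$ and $|A\cap R|=a-1$. It remains to show, for a fixed $s$, that $M$ has a
plateau at $a$ if and only if $z(C)=0$ for all $A\in\mathcal A$ and all parallel
classes $C$ of~$M/A$.

Suppose that $M$ has a plateau at $a$, and let $A\in\mathcal A$. Contract the $a-1$
elements of $A\cap R$ one at a time using (ii), and then the other $r-a-1$ elements
using~(iii). The resulting matroid $M/A$ has rank two and a plateau at~$1$. Let $Z$ be
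the sum of $z(C)$ over its parallel classes. For $x\in C$, part (i) and
\eqref{eq:rank2} give
\[
0 \ = \ V_{M/A}(e_x,z) \ = \ Z-z(C).
\]
Thus $Z$ is a sum of at least two terms, each equal to $Z$. Hence $z(C)=Z=0$ for
all~$C$.

Conversely, suppose that all these $z(C)$ vanish. Then $V_{M/A}(\,\cdot\,,z)=0$ for
every $A\in\mathcal A$, by~\eqref{eq:rank2}. Expanding the last $r-2$ arguments in the
definition of $Q$ gives
\[
Q \ = \ (a-1)!\,(r-a-1)!\,s^{r-a-1}\sum_{A\in\mathcal A}V_{M/A}\,.
\]
Hence $Q(f,z)=Q(g,z)=0$. By \eqref{eq:Q} and $p_a(M)>0$, the matroid $M$ has a plateau
at~$a$. \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{Counting bases}\label{ss:fin-bases}
The matroid $L_t$ has $\Phi(t)+n^{n-1}\tau(G)$ bases. So \eqref{eq:diff} computes
$\ham(G)$ from the numbers of bases of $n+1$ binary matroids. This proves that counting
bases is $\SP$-hard for binary matroids. The proof in \cite{KN23} gives more, as it
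covers every field.

\subsection{The role of side constraints}
For $k\ge1$, the indicator vectors of $S_1,\ldots,S_k$ become further arguments
of~$V_M$. Lemma~\ref{l:hyp} still applies, and gives \eqref{eq:SY}. However,
parts (ii) and (iii) of Lemma~\ref{l:plateau} only remove arguments equal to $f$ or~$g$.
When $a=1$ and $c_1=r-2$, the form $Q$ has no such arguments. This is the case in which
Theorem~\ref{t:complete} shows the problem to be hard.

\subsection{Open problems}
Chan and Pak conjecture that Theorem~\ref{t:neg} holds for bicircular matroids, and
that $\ESY_0$ is $\coNP$-complete \cite[\S14]{CP24c}. Our arguments do not settle either
question. It would also be interesting to find an analogue of Lemma~\ref{l:linear} for
linear extensions of posets, which might remove the continued fractions from
\cite{CP24b}.

\end{document}
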